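\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Kernels of Nest Representations]
{Kernels of Nest Representations of TAF Algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strongly maximal TAF algebra, nest representation,
meet irreducible ideal.}

\begin{abstract}
Let $\pi$ be a representation of a strongly maximal TAF algebra,
normalized to be self-adjoint on the diagonal. We observe that
$\pi(J)^*\pi(I)=0$ whenever the ideals $I$ and $J$ satisfy
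$I\cap J\subseteq\ker\pi$. It follows at once that every nest
representation has a meet irreducible kernel. This was proved by
Hopenwasser, Peters and Power when the spectrum is totally ordered or an
atom is present, and by Davidson, Katsoulis and Peters in general.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

There is a quick way to see that a primitive ideal in a C*-algebra is not
the intersection of two larger ideals. Suppose that $\pi$ is a
$*$-representation and that $I\cap J=\ker\pi$. If $a\in I$ and $b\in J$,
then $b^*a\in I\cap J$, and so
\begin{equation}\label{e:orth}
\pi(b)^*\pi(a)=0.
\end{equation}
The ranges of $\pi(I)$ and $\pi(J)$ therefore span orthogonal invariant
subspaces. When $\pi$ is irreducible, one of these is zero.

For non-self-adjoint algebras, Lamoureux \cite{L93,L97} proposed that the
role of irreducible representations be given to \textit{nest
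representations}, those whose closed invariant subspaces are totally
ordered by inclusion. It is natural to ask whether their kernels are
again \textit{meet irreducible}, that is, whether $\ker\pi=I\cap J$ forces
$\ker\pi=I$ or $\ker\pi=J$.

For strongly maximal TAF algebras, the question arose from the work of
Donsig, Hopenwasser, Hudson, Lamoureux and Solel, who realized each meet
irreducible ideal as the kernel of a nest representation
\cite[Theorem~2.4]{DHHLS}. Hopenwasser, Peters and Power \cite{HPP} gave an
affirmative answer in two cases. In the first, the algebra has totally
ordered spectrum and simple C*-envelope; the kernel is computed in
groupoid coordinates and checked against a classification from
\cite{DHHLS}. In the second, the von Neumann algebra generated by the image
of the diagonal has an atom (after a similarity); the proof begins by
showing that this von Neumann algebra is atomic.

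Davidson, Katsoulis and Peters \cite[Theorem~2.6]{DKP} removed the extra
hypotheses. Their proof is the simplest earlier one that we know, and the
closest to ours. After a similarity, they start from an inclusion between
the subspaces spanned by the ranges of $\pi(I)$ and $\pi(J)$. They take a
vector in the range of a matrix unit of one ideal and approximate it by
means of matrix units of the other. A norm estimate and a passage to
subordinate matrix units then locate two matrix units outside the kernel,
one from each ideal, which lie in the same row. Comparing these gives an
element of $I\cap J$ outside the kernel.

In this note we show that the C*-algebra argument works instead. The
product $b^*a$ need not belong to the triangular algebra, but
\eqref{e:orth} is still true: when its left side is expanded by rows, every
term vanishes. The two invariant subspaces and the idea of comparing
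elements of a single row come from \cite{DKP}; a related comparison of
matrix units appears in the alternate proof at the end of \cite{HPP}. Our
contribution is the identity \eqref{e:orth}, which replaces the whole
search for a suitable pair of matrix units. No vector is chosen or
approximated, no estimate is made, and the calculation takes place in one
finite dimensional subalgebra.

Section~\ref{s:orth} contains the complete proof. Section~\ref{s:banach}
is a supplement. It gives a variant which dispenses with the customary
similarity and applies to representations on Banach spaces.

\subsection{Notation}\label{ss:not}
Throughout, $A$ is a strongly maximal TAF algebra with diagonal
$D=A\cap A^*$, a canonical masa in an AF C*-algebra $B$. Fix an
increasing chain of finite dimensional C*-algebras $B_n$ which defines $B$
and $D$, and put $A_n=A\cap B_n$. Strong maximality means that each $A_n$
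is a direct sum of full upper triangular matrix algebras $T_r$. We write
$\EE_n$ for the set of diagonal matrix units of $A_n$. These are
projections in $D$, and their sum is the identity of $A_n$.

Ideals are closed and two-sided. For an ideal $I$, put $I_n=I\cap A_n$.
The one fact that we quote about limit algebras is the standard
\textit{inductivity of ideals} \cite[Chapter~4]{P}, which is also used in
\cite{HPP} and \cite{DKP}:
\begin{quote}
\textit{For every ideal $I$ of $A$, the increasing union $\bigcup_n I_n$ is
norm dense in $I$.}
\end{quote}

A \textit{representation} is a bounded homomorphism
$\pi\colon A\to\BB(\HH)$, where $\HH$ is a Hilbert space. For an ideal $I$,
let $\MM_I$ be the closed linear span of $\pi(I)\HH$. This subspace is
invariant under $\pi(A)$, and it is zero exactly when $I\subseteq\ker\pi$.

As in \cite{HPP} and \cite{DKP}, there is no loss in assuming that
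\begin{equation}\label{e:sa}
\pi(e)^*=\pi(e)\quad\text{for every projection $e\in D$.}
\end{equation}
For completeness, we recall the classical argument of Day and Dixmier
\cite{Day,Dix}. The operators $s=1-2\pi(e)$ form a bounded abelian group of
involutions. Averaging $\langle s\xi,s\eta\rangle$ with an invariant mean
on this group gives an equivalent inner product, for which each $s$ is
unitary and hence self-adjoint. The change of inner product affects
neither the kernel nor the closed invariant subspaces.

\section{Ideals with Orthogonal Ranges}\label{s:orth}

The triangular structure of $A$ is used only in the following lemma.

\begin{lemma}\label{l:row}
Let $I$ and $J$ be ideals of $A$, and let $a\in I_n$, $b\in J_n$ and
$e\in\EE_n$. Then $ea\in I\cap J$ or $eb\in I\cap J$.
\end{lemma}

\begin{proof}
Since $ea\in I$ and $eb\in J$, it is enough to show that one of them is a
right multiple of the other in $A_n$. We may suppose that both are
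non-zero. In the summand $T_r$ which contains $e=e_{ii}$, write
\[
ea=\sum_{l\ge j}\alpha_l e_{il},\qquad eb=\sum_{l\ge k}\beta_l e_{il},
\]
with $\alpha_j\ne0$ and $\beta_k\neq 0$. By symmetry, assume that $j\le k$.
Then $t=\alpha_j^{-1}\sum_{l\ge k}\beta_l e_{jl}$ is upper triangular, and
$eb=(ea)t$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\pi$ be a nest representation of a strongly maximal TAF algebra $A$.
If $I$ and $J$ are ideals with $I\cap J\subseteq\ker\pi$, then
$I\subseteq\ker\pi$ or $J\subseteq\ker\pi$. In particular, $\ker\pi$ is
meet irreducible.
\end{theorem}

\begin{proof}
Assume \eqref{e:sa}, and let $a\in I_n$ and $b\in J_n$. Since
$a=\sum_{e\in\EE_n}ea$ and $\pi(e)=\pi(e)^*\pi(e)$, we have
\[
\pi(b)^*\pi(a)=\sum_{e\in\EE_n}\pi(eb)^*\,\pi(ea).
\]
By Lemma~\ref{l:row}, every term on the right has a zero factor. Thus
$\pi(b)^*\pi(a)=0$, and by inductivity and continuity the same holds for all
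$a\in I$ and $b\in J$. So the invariant subspaces $\MM_I$ and $\MM_J$ are
orthogonal. As $\pi$ is a nest representation, one of them is contained in
the other, and is therefore zero. Hence $I\subseteq\ker\pi$ or
$J\subseteq\ker\pi$.

If $I\cap J=\ker\pi$, then both ideals contain $\ker\pi$, so one of them
equals it.
\end{proof}

\begin{remark}
Nothing has been assumed about the spectrum of $A$, its C*-envelope, or
the atoms of $\pi(D)''$. Theorem~\ref{t:main} therefore includes both cases
of the theorem in \cite{HPP}, as well as \cite[Theorem~2.6]{DKP}.
\end{remark}

\section{Nest Representations on Banach Spaces}\label{s:banach}

In this section $\HH$ may be any Banach space, and \eqref{e:sa} is not
assumed. Nest representations and the subspaces $\MM_I$ are defined as
before. The substitute for orthogonality is that the map $I\mapsto\MM_I$
preserves intersections. The proof cuts by a diagonal projection, a device
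also used in \cite{DKP}.

\begin{proposition}\label{p:meet}
Let $\pi$ be any bounded representation of $A$ on a Banach space $\HH$.
Then $\MM_I\cap\MM_J=\MM_{I\cap J}$ for all ideals $I$ and $J$.
\end{proposition}

\begin{proof}
Fix $n$, and let $p$ be the sum of those $e\in\EE_n$ for which
$eI_n\subseteq I\cap J$. By Lemma~\ref{l:row}, every other $e\in\EE_n$
satisfies $eJ_n\subseteq I\cap J$. Thus $pa$ and $b-pb$ belong to $I\cap J$
for all $a\in I_n$ and $b\in J_n$. It follows that, for
$\xi\in\spn\pi(I_n)\HH$ and $\eta\in\spn\pi(J_n)\HH$, the vector
$\pi(p)\xi+(\eta-\pi(p)\eta)$ lies in $\MM_{I\cap J}$. This vector differs
from $\eta$ by $\pi(p)(\xi-\eta)$, and $\|p\|\le1$, so
\[
\dist(\eta,\MM_{I\cap J})\le\|\pi\|\,\|\xi-\eta\|.
\]
This inequality does not involve $n$. By inductivity and continuity, it
holds for all $\xi\in\MM_I$ and $\eta\in\MM_J$. Taking $\xi=\eta$ gives
$\MM_I\cap\MM_J\subseteq\MM_{I\cap J}$. The opposite inclusion is immediate
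from the definition.
\end{proof}

\begin{proof}[Alternate proof of Theorem~\ref{t:main}, valid on Banach
spaces]
Since $\pi$ is a nest representation, we may suppose that
$\MM_I\subseteq\MM_J$. By Proposition~\ref{p:meet},
$\MM_I=\MM_{I\cap J}=(0)$, and so $I\subseteq\ker\pi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKP}
K.~R. Davidson, E.~Katsoulis, and J.~R. Peters, \emph{Meet irreducible ideals
and representations of limit algebras}, J. Funct. Anal. \textbf{200}
(2003), 23--30. Theorem numbers refer to arXiv:math/0206252.

\bibitem{Day}
M.~M. Day, \emph{Means for the bounded functions and ergodicity of the
bounded representations of semi-groups}, Trans. Amer. Math. Soc.
\textbf{69} (1950), 276--291.

\bibitem{Dix}
J.~Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs
applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 213--227.

\bibitem{DHHLS}
A.~P. Donsig, A.~Hopenwasser, T.~D. Hudson, M.~P. Lamoureux, and B.~Solel,
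\emph{Meet irreducible ideals in direct limit algebras}, Math. Scand.
\textbf{87} (2000), 27--63.

\bibitem{HPP}
A.~Hopenwasser, J.~R. Peters, and S.~C. Power, \emph{Nest representations of
TAF algebras}, Canad. J. Math. \textbf{52} (2000), 1221--1234;
arXiv:math/9905088.

\bibitem{L93}
M.~P. Lamoureux, \emph{Nest representations and dynamical systems}, J. Funct.
Anal. \textbf{114} (1993), 467--492.

\bibitem{L97}
M.~P. Lamoureux, \emph{The topology of ideals in some triangular AF
algebras}, J. Operator Theory \textbf{37} (1997), 91--109.

\bibitem{P}
S.~C. Power, \emph{Limit algebras: an introduction to subalgebras of
C*-algebras}, Pitman Research Notes in Mathematics Series, vol.~278,
Longman, Harlow, 1992.

\end{thebibliography}

\end{document}
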